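\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

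\title{Quantum representations and elliptic periodic points of mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjecture of Andersen, Masbaum and Ueno (AMU) predicts that a pseudo-Anosov mapping class has infinite order in the quantum representation of every sufficiently large level. We relate this conjecture, for closed surfaces, to the dynamics of the mapping class on the $SU(2)$-character variety. We show that a mapping class with a non-resonant elliptic periodic point has finite order at no more than $O(\log\log R)$ of the levels $r\leqslant R$. It has finite order at only finitely many levels unless the Birkhoff frequencies of that point are rational functions of the actions. The levels need not be prime, and nothing is assumed about the growth of quantum invariants.

As an application, for every closed surface of genus $g\geqslant 3$, we obtain cosets of an infinite subgroup that consist entirely of mapping classes satisfying the AMU conjecture. Inside a fixed subgroup of finite index, these cosets meet every coset of every term of the Johnson filtration.
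\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geqslant 2$ and let $\Mod(\Sigma)$ be its mapping class group. For each integer $r\geqslant 3$, the Witten-Reshetikhin-Turaev $SU(2)$-TQFT, in the form given to it by Blanchet, Habegger, Masbaum and Vogel \cite{BHMV}, produces a finite dimensional Hilbert space $V_r$ and a projective unitary representation
$$\rho_r:\Mod(\Sigma)\longrightarrow \mathbb{P}U(V_r).$$
When $r$ is odd, $\rho_r$ is the tensor product of the $SO(3)$-quantum representation of level $r$ with a representation of finite image \cite[Theorem 1.5]{BHMV}. Moreover, having finite order is invariant under Galois conjugation. Thus the results below also hold for the $SO(3)$-representations, at every choice of primitive root of unity.

Dehn twists have finite order under $\rho_r$. Andersen, Masbaum and Ueno proposed that pseudo-Anosov classes behave in the opposite way. For closed surfaces their conjecture reads as follows.

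\begin{conjecture}[AMU conjecture \cite{AMU}]\label{AMU}
If $f\in\Mod(\Sigma)$ is pseudo-Anosov, then $\rho_r(f)$ has infinite order for all large enough $r$.
\end{conjecture}

Most of the evidence concerns surfaces with boundary, where one is free to choose boundary colors. The conjecture holds for the four-holed sphere \cite{AMU}, for the one-holed torus \cite{San12}, and for certain classes on spheres with more holes \cite{EJ, San17}. The first examples in higher genus are due to March\'e and Santharoubane \cite{MS}. Detcherry and Kalfagianni \cite{DK} showed that $f$ satisfies the conjecture whenever the Turaev-Viro invariants of its mapping torus grow exponentially. They used this to find infinite families among monodromies of fibered links, and later cosets of free and abelian subgroups \cite{DK2}; see also \cite{BDKY}.

For closed surfaces less is known. The criterion of \cite{DK} applies, but exponential growth has been established only for special closed manifolds, such as the long Dehn fillings treated by Shen \cite{Shen}. By a different method, Detcherry \cite{Det} recently proved the conjecture at prime levels for the derived subgroup of the Johnson kernel.

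In this paper we give a criterion of another kind, which works at all levels. It involves the action of $f$ on the character variety
$$X=\mathrm{Hom}(\pi_1(\Sigma),SU(2))/SU(2).$$
The irreducible characters form a symplectic manifold of dimension $2d$, where $d=3g-3$, and $\Mod(\Sigma)$ preserves the symplectic form \cite{Goldman}.

\begin{definition}
An irreducible character $\chi\in X$ fixed by $f$ is \emph{elliptic} if the eigenvalues $\mu_1^{\pm1},\ldots,\mu_d^{\pm1}$ of the derivative of $f$ at $\chi$ have modulus one. It is \emph{non-resonant to order $K$} if $\mu_1^{n_1}\cdots\mu_d^{n_d}\neq 1$ whenever $0<\sum|n_j|\leqslant K$, and \emph{non-resonant} if this holds for all $K$. We use the same terms for a periodic point of $f$, by passing to a power of $f$ that fixes it.
\end{definition}

The tangent space at $\chi$ is $H^1(\Sigma,\Ad\,\chi)$. So these are conditions on the roots of a twisted Alexander polynomial of the mapping torus.

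\begin{theorem}\label{sparse}
Suppose that $f\in\Mod(\Sigma)$ has a non-resonant elliptic periodic point in $X$. Then there is a constant $\nu$ such that every interval $[R,R^2]$ contains at most $\nu$ levels $r$ for which $\rho_r(f)$ has finite order. In particular, the number of such levels with $r\leqslant R$ is $O(\log\log R)$.
\end{theorem}

Near a non-resonant elliptic fixed point, Birkhoff's theorem gives formal canonical complex coordinates $z_1,\ldots,z_d$ in which the map has the form
$$z_j\longmapsto e^{i\omega_j(I)}z_j,\qquad I=(|z_1|^2,\ldots,|z_d|^2).$$
The real power series $\omega_1,\ldots,\omega_d$ are the \emph{frequencies} of the fixed point. The exceptional levels in Theorem \ref{sparse} can be infinite in number only if the frequencies are very special.

\begin{theorem}\label{alllevels}
Suppose that $f\in\Mod(\Sigma)$ has a non-resonant elliptic periodic point in $X$, and that one of its frequencies is not a rational function of $I$. Then $\rho_r(f)$ has infinite order for all large enough $r$.
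\end{theorem}

The proof in fact uses only a finite jet of $f$, and the condition it imposes on that jet is open (Proposition \ref{hankel}). This makes it possible to produce many examples. Let $J_k$ denote the $k$-th term of the Johnson filtration, so that $J_1$ is the Torelli group.

\begin{theorem}\label{families}
Let $g\geqslant 3$. There are a finite index subgroup $\Gamma\subset\Mod(\Sigma)$ and an infinite normal subgroup $N$ of $\Gamma$ with the following property. Given $f\in\Gamma$, a finite index subgroup $\Gamma'\subset\Gamma$ and $k\geqslant 1$, there is $f'\in f\,(\Gamma'\cap J_k)$ such that:
\begin{itemize}
\item[(1)] for every $h\in f'N$, the element $\rho_r(h)$ has infinite order for all large enough $r$;
\item[(2)] the set $f'N\cap f\,(\Gamma'\cap J_k)$ contains infinitely many non-conjugate pseudo-Anosov classes.
\end{itemize}
\end{theorem}

In particular, every matrix in a finite index subgroup of $Sp(2g,\Z)$ is the action on homology of infinitely many pseudo-Anosov classes that satisfy Conjecture \ref{AMU}.

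We emphasize that these results fall short of the full conjecture. We do not know that an arbitrary pseudo-Anosov class has an elliptic periodic point, and our method gives nothing at a hyperbolic one. Nor does it give any lower bound on the growth of Turaev-Viro invariants.

The proofs compare two pieces of information about the eigenvalues of $\rho_r(f)$. An elliptic point creates a ladder of eigenvalues, whose successive ratios are given by a power series in $1/r$ up to an error smaller than any power of $r$. On the other hand, if $\rho_r(f)$ has finite order, these ratios are roots of unity whose orders are at most polynomial in $r$. So we obtain many rational points of polynomial height that are extremely close to a formal curve, and an interpolation determinant shows that the curve is special. The first step adapts to skein algebras the classical constructions of quasimodes and of quantum Birkhoff normal forms \cite{Ralston, Guillemin, IS}. The second is a variant of the determinant method of Bombieri and Pila \cite{BP}. Elliptic points of mapping classes on character varieties were studied earlier, for the punctured torus and with other aims, by Brown \cite{Brown}.

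The paper is organized as follows: In Section \ref{sec:TQFT} we collect the facts about skein algebras and quantum representations that we use. In Section \ref{sec:ladder} we construct the ladder of eigenvalues. In Section \ref{sec:AMU} we prove Theorems \ref{alllevels} and \ref{sparse}. Finally, in Section \ref{sec:examples} we prove Theorem \ref{families} and state a conjecture about frequencies.

\section{Skein algebras and quantum representations}\label{sec:TQFT}

\subsection{Skein algebras and character varieties}
Let $\mathcal{O}$ be the ring of germs at $0$ of holomorphic functions of a variable $\hbar$. Let $\cA$ be the Kauffman bracket skein algebra of $\Sigma$ over $\mathcal{O}$, with parameter $A=-e^{i\hbar/2}$. It is a free $\mathcal{O}$-module with basis the multicurves. It carries an antilinear anti-automorphism $y\mapsto y^*$ that fixes $\hbar$ and the multicurves. The group $\Mod(\Sigma)$ acts on $\cA$ by $\mathcal{O}$-algebra automorphisms commuting with $*$.

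\begin{theorem}[\cite{Bullock, PS, Turaev, BFK}]\label{classical}
The quotient $\cA/\hbar\cA$ is the ring of regular functions on the $SL_2(\C)$-character variety of $\Sigma$, a simple closed curve $\gamma$ corresponding to the function $-\Tr\,\chi(\gamma)$. The bracket induced on it by $\frac{1}{i\hbar}[x,y]$ is a nonzero real multiple of the Goldman bracket.
\end{theorem}

In particular, an irreducible $\chi\in X$ is a smooth point of the complex character variety, and the bracket is non-degenerate there. The normalization of the bracket, and the choice between $f$ and $f^{-1}$ for the action on functions, change the frequencies only by signs and by rescaling $I$. This does not affect any of our hypotheses.

\subsection{Curve operators}
At level $r$ we always put $\hbar=\pi/r$. Any given element of $\cA$ can be specialized at this value once $r$ is large.

\begin{theorem}[\cite{BHMV}]\label{TQFT}
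The space $V_r$ has dimension at most $r^{d}$. The skein algebra at $A=-e^{i\pi/2r}$ acts on it, and the following hold.
\begin{itemize}
\item[(1)] A simple closed curve acts by a Hermitian operator of norm at most $2$.
\item[(2)] If $U$ is a unitary lift of $\rho_r(f)$, then $UyU^{-1}=f(y)$ as operators on $V_r$, for every skein $y$.
\item[(3)] In a suitable basis, the projective representation $\rho_r$ is defined over $\QQ(A)$.
\end{itemize}
\end{theorem}

We use the same letter for an element $y\in\cA$ and for the operator it defines on $V_r$. By (1), the adjoint of this operator is $y^*$, and its norm is bounded independently of $r$. All $O(\cdot)$ estimates below refer to $r\to\infty$.

\begin{theorem}[March\'e-Narimannejad \cite{MN}]\label{equi}
For every $y\in\cA$, the normalized trace $\Tr(y)/\dim V_r$ converges to the mean value over $X$, with respect to the symplectic volume, of the function $y \bmod\hbar$.
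\end{theorem}

\subsection{Orders of eigenvalues}
Write $\Ad\,\rho_r(f)$ for the operator of conjugation by $\rho_r(f)$ on $\mathrm{End}(V_r)$. Its eigenvalues are the ratios of the eigenvalues of any lift $U$. Throughout the paper we put
$$C=6g-4=2d+2.$$

\begin{lemma}\label{orders}
If $r$ is large and $\rho_r(f)$ has finite order, then every eigenvalue of $\Ad\,\rho_r(f)$ is a root of unity of order at most $r^{C}$.
\end{lemma}

\begin{proof}
The operator $\Ad\,\rho_r(f)$ has size at most $r^{2d}$ and is defined over $\QQ(A)$, a field of degree at most $2r$. So an eigenvalue of order $n$ satisfies $\varphi(n)\leqslant 2r^{2d+1}$. Since $n=O(\varphi(n)\log\log n)$, the lemma follows.
\end{proof}

\section{Elliptic fixed points and ladders of eigenvalues}\label{sec:ladder}

In this section $\chi\in X$ is an irreducible character. We first find vectors in $V_r$ that are concentrated at $\chi$. Then we put a mapping class fixing $\chi$ in normal form and compute its action on these vectors.

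\subsection{Vectors concentrated at a character}
Let $\fm\subset\cA/\hbar\cA$ be the maximal ideal of $\chi$ and let $F^1\subset\cA$ be its preimage. Put
$$F^k=\sum_{2j+l=k}\hbar^j(F^1)^l\quad (k\geqslant 1),\qquad F^k=\cA\quad(k\leqslant 0).$$
Since all commutators are divisible by $\hbar$, we have $F^kF^l\subset F^{k+l}$ and $[F^k,F^l]\subset\hbar F^{k+l-2}$. The filtration is stable under $*$ and under the mapping classes that fix $\chi$.

\begin{definition}
An \emph{adapted system} consists of elements $a_1,\ldots,a_d\in F^1$ and self-adjoint elements $b_1,\ldots,b_s\in F^2$ such that
$$[a_j,a_k^*]\equiv\hbar\,\delta_{jk},\qquad [a_j,a_k]\equiv 0 \pmod{\hbar F^1},$$
and the images of the $a_j$, $a_j^*$, $b_l$ generate the ideal $\fm$. Its \emph{energy} is
$$S=\sum_j(a_j^*a_j+a_ja_j^*)+\sum_l b_l^2.$$
\end{definition}

Elements $a_j$ satisfying the congruences exist by Theorem \ref{classical}. Together with the $a_j^*$ they give a basis of $\fm/\fm^2$, so they generate $\fm$ modulo any power $\fm^K$. Hence they can be completed to an adapted system with all $b_l\in F^K$, for any given $K\geqslant 2$.

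The energy is a non-negative operator on $V_r$. Let $\Pi_E$ be its spectral projector for the interval $[0,E]$, and let $E_0$ be its lowest eigenvalue.

\begin{lemma}\label{localization}
For each $y\in F^k$ there is a constant $c$ such that $\|y\,\Pi_E\|\leqslant c\,E^{k/2}$ for all large $r$ and all $E\geqslant\hbar$.
\end{lemma}

\begin{proof}
Write $S=\sum y_i^2$, where the $y_i$ are the $b_l$ and the self-adjoint elements $(a_j+a_j^*)/\sqrt2$ and $(a_j-a_j^*)/(i\sqrt2)$. As they generate $\fm$, we have
$$F^{k+1}=\sum_i\cA\,y_iF^k+\hbar F^{k-1}.$$
We argue by induction on $k$, the case $k=0$ being the boundedness of the operators. It suffices to estimate $y_iy\,\Pi_E$ for $y\in F^k$. Let $v$ be a unit vector in the image of $\Pi_E$. Then $Sv$ is in this image, $\|Sv\|\leqslant E$, and $[S,y]\in\hbar F^k$. Therefore
$$\sum_i\|y_iyv\|^2=\langle Syv,yv\rangle\leqslant\big(\|ySv\|+\|[S,y]v\|\big)\|yv\|=O(E^{k+1}).\qedhere$$
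\end{proof}

\begin{lemma}\label{bottom}
We have $E_0=O(\hbar)$.
\end{lemma}

\begin{proof}
By Theorem \ref{equi}, applied to the powers of $S$, the distribution of the eigenvalues of $S$ converges to the distribution of the function $S\bmod\hbar$ on $X$. This function vanishes at $\chi$, and every neighborhood of $\chi$ has positive volume. So $E_0\to0$.

We need only consider levels with $E_0\geqslant\hbar$. Let $v$ be a unit eigenvector for $E_0$. The defining congruences give
$$[S,a_j]\equiv-2\hbar\,a_j\pmod{\hbar F^2},\qquad S\equiv2\sum_ja_j^*a_j+d\hbar\pmod{F^3}.$$
By the first of these and Lemma \ref{localization}, $\|(S-E_0+2\hbar)a_jv\|=O(\hbar E_0)$. Since $S-E_0+2\hbar\geqslant2\hbar$, we get $\|a_jv\|=O(E_0)$. The second congruence now yields
$$E_0=\langle Sv,v\rangle=d\hbar+O(E_0^{3/2}).$$
As $E_0\to0$, this proves the lemma.
\end{proof}

\subsection{The normal form}
Let $W$ be the graded Weyl algebra, generated by a central element $\hbar$ of degree $2$ and elements $w_1,\ldots,w_d,w_1^*,\ldots,w_d^*$ of degree $1$, with
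$$[w_j,w_k^*]=\hbar\,\delta_{jk},\qquad[w_j,w_k]=[w_j^*,w_k^*]=0.$$
Let $\widehat W$ be its completion, and let $\widehat\cA$ be the completion of $\cA$ for the filtration $F^k$. The elements $I_j=w_j^*w_j$ commute with each other. The next two lemmas are standard in deformation quantization (compare \cite{Guillemin, IS}), and we include the short proofs.

\begin{lemma}\label{darboux}
Given an adapted system, there is a filtered $*$-isomorphism $\widehat W\cong\widehat\cA$ under which $w_j\equiv a_j$ modulo $F^2$.
\end{lemma}

\begin{proof}
Sending $w_j$ to $a_j$ defines a surjection from $W$ onto the associated graded algebra of $\cA$. Suppose that its kernel is nonzero. Commuting a nonzero homogeneous element of the kernel repeatedly with the generators, we find that the kernel contains some $\hbar^n$. This means that $\hbar^n\in F^{2n+1}$. Lemmas \ref{localization} and \ref{bottom} then give $\hbar^n=O(\hbar^{n+1/2})$, which is absurd. So the associated graded algebra is $W$.

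It remains to lift the relations. Let $x_1,\ldots,x_{2d}$ be self-adjoint elements of $F^1$ that form a basis of $F^1/F^2$, with $[x_i,x_j]=i\hbar(\varepsilon_{ij}+e_{ij})$. Here $(\varepsilon_{ij})$ is the standard symplectic matrix and $e_{ij}\in F^k$ for some $k\geqslant1$. Identify $W$ with a space of polynomials by symmetric ordering. By the Jacobi identity, the degree $k$ parts of the $e_{ij}$ are the components of a closed real $2$-form. A primitive of this form gives self-adjoint corrections to the $x_i$, lying in $F^{k+1}$, after which $e_{ij}\in F^{k+1}$. The corrections converge in $\widehat\cA$.
\end{proof}

Now suppose that $\chi$ is an elliptic fixed point of $f$, non-resonant to order $K\geqslant4$. The eigenvalues of the derivative are then distinct. After replacing some $\mu_j$ by $\mu_j^{-1}$, we can choose the adapted system so that $f(a_j^*)\equiv\mu_ja_j^*$ modulo $F^2$. Let $f_0$ be the automorphism of $\widehat W$ given by $f_0(w_j^*)=\mu_jw_j^*$ and $f_0(w_j)=\mu_j^{-1}w_j$.

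\begin{lemma}\label{birkhoff}
The isomorphism $\widehat W\cong\widehat\cA$ can be chosen so that
$$f\equiv f_0\circ\exp\Big(\frac i\hbar\,\ad\,H(I,\hbar)\Big)\pmod{F^K},$$
where $H$ is a real polynomial with $H(I,\hbar)\in F^4$. If $\chi$ is non-resonant, there is a real power series $H$ for which this is an equality.
\end{lemma}

\begin{proof}
The automorphism $f_0^{-1}f$ induces the identity on $W$. Its logarithm is a derivation that raises the filtration and commutes with $*$. Hence it has the form $\frac i\hbar\ad\,H$ with $H=H^*\in F^3$. Conjugating $f$ by $\exp(\frac i\hbar\ad\,G)$, with $G$ self-adjoint and homogeneous of degree $k\geqslant3$, changes $H$ by $G-f_0^{-1}(G)$ modulo $F^{k+1}$.

The monomial $\hbar^l(w^*)^\alpha w^\beta$ is an eigenvector of $f_0$ with eigenvalue $\mu^{\alpha-\beta}$. In degrees at most $K$, this equals $1$ only for $\alpha=\beta$. So we can successively remove from $H$ all terms of degree at most $K$ that are not polynomials in $I$ and $\hbar$. The terms of higher degree act trivially modulo $F^K$. In the non-resonant case the process continues indefinitely and converges.
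\end{proof}

Let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$, and put
$$\Omega_j(I,\hbar)=\arg\mu_j+\frac{H(I+\hbar e_j,\hbar)-H(I,\hbar)}{\hbar}.$$
Then $f(w_j^*)\equiv w_j^*\,e^{i\Omega_j(I,\hbar)}$ modulo $F^K$. Reducing modulo $\hbar$, we recognize Birkhoff's normal form. So $\Omega_j(I,0)$ agrees with the frequency $\omega_j(I)$ in all degrees less than $(K-1)/2$, which is the range in which non-resonance to order $K$ defines it.

\subsection{Approximate eigenvectors}
The following proposition is the only link between $X$ and $\rho_r$ that we need.

\begin{proposition}\label{ladder}
Let $\chi$ be an elliptic fixed point of $f$, non-resonant to order $K$. Fix $j$, and fix $\beta\in\NN^d$ with $2|\beta|+4<K$. Then for all large $r$, the operator $\Ad\,\rho_r(f)$ has an eigenvalue equal to
$$\exp\big(i\,\Omega_j(\hbar\beta,\hbar)\big)+O\big(\hbar^{(K-|\beta|-3)/2}\big).$$
\end{proposition}

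\begin{proof}
Choose $a_k\in\cA$ congruent modulo $F^K$ to the generators $w_k$ of Lemma \ref{birkhoff}. Complete them to an adapted system with all $b_l\in F^K$. Modulo $F^K$ we have
\begin{equation}\label{relations}
S\equiv2\sum_ka_k^*a_k+d\hbar,\qquad[S,a_k]\equiv-2\hbar\,a_k,\qquad f^{-1}(S)\equiv S.
\end{equation}
Let $U$ be a unitary lift of $\rho_r(f)$, and put $\Pi=\Pi_{E_0+\hbar}$ and $\epsilon=\hbar^{K/2-1}$. By Lemmas \ref{localization} and \ref{bottom},
\begin{equation}\label{negligible}
\|y\,\Pi\|=O(\hbar\epsilon)\qquad\text{for each }y\in F^K.
\end{equation}

\emph{Step 1: The $a_k$ almost annihilate the image of $\Pi$.} Put $B=a_k\Pi$. By \eqref{relations} and \eqref{negligible},
$$(S-E_0+2\hbar)B=B(S-E_0)\Pi+O(\hbar\epsilon).$$
The left hand side has norm at least $2\hbar\|B\|$, while $\|B(S-E_0)\Pi\|\leqslant\hbar\|B\|$. Hence $\|a_k\Pi\|=O(\epsilon)$.

\emph{Step 2: The image of $\Pi$ contains an approximate eigenvector of $U$.} Since $\Pi$ commutes with $S$, Step 1 and \eqref{relations} give
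$$\|(S-d\hbar)\Pi\|=\|\Pi(S-d\hbar)\Pi\|=O(\epsilon^2+\hbar\epsilon)=O(\hbar\epsilon).$$
In particular $E_0=d\hbar+o(\hbar)$, so $S-d\hbar\geqslant\hbar/2$ on the kernel of $\Pi$. On the other hand,
$$(S-d\hbar)U\Pi=U\big(f^{-1}(S)-d\hbar\big)\Pi=O(\hbar\epsilon).$$
It follows that $\|(1-\Pi)U\Pi\|=O(\epsilon)$. Let $v$ be a unit eigenvector of $\Pi U\Pi$ in the image of $\Pi$. Then
$$Uv=\lambda v+O(\epsilon),\qquad a_kv=O(\epsilon),$$
for some $\lambda=\lambda_r$, which we may take of modulus one.

\emph{Step 3: The ladder.} For $\alpha\in\NN^d$ put $v_\alpha=(a_1^*)^{\alpha_1}\cdots(a_d^*)^{\alpha_d}v$ and
$$\Phi_\alpha=\sum_k\alpha_k\arg\mu_k+\frac{H(\hbar\alpha,\hbar)-H(0,\hbar)}{\hbar}.$$
In $\widehat W$, modulo the left ideal generated by the $w_k$, we have $I_k(w^*)^\alpha\equiv\hbar\alpha_k(w^*)^\alpha$. Consequently, modulo this ideal and $F^K$,
$$w^\alpha(w^*)^\alpha\equiv\alpha!\,\hbar^{|\alpha|},\qquad f\big((w^*)^\alpha\big)\equiv e^{i\Phi_\alpha}(w^*)^\alpha.$$
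The same congruences hold in $\cA$, with $a$ in place of $w$, modulo $\sum_k\cA a_k+F^K$. Any element of this left ideal sends $v$ to a vector of norm $O(\epsilon)$. Using Theorem \ref{TQFT}(2) we obtain
$$\|v_\alpha\|^2=\alpha!\,\hbar^{|\alpha|}+O(\epsilon),\qquad Uv_\alpha=\lambda e^{i\Phi_\alpha}v_\alpha+O(\epsilon).$$
For $|\alpha|\leqslant|\beta|+1$ our hypothesis gives $\epsilon=o(\hbar^{|\alpha|})$, so $\|v_\alpha\|$ is comparable to $\hbar^{|\alpha|/2}$. Because $U$ is unitary, it has an eigenvalue within $O(\epsilon\hbar^{-|\alpha|/2})$ of $\lambda e^{i\Phi_\alpha}$. Take the ratio of these eigenvalues for $\alpha=\beta+e_j$ and $\alpha=\beta$. Since $\Phi_{\beta+e_j}-\Phi_\beta=\Omega_j(\hbar\beta,\hbar)$, the proposition follows.
\end{proof}

\section{Rational approximation and the AMU conjecture}\label{sec:AMU}

The order of $\rho_r(f)$ is finite if and only if that of $\rho_r(f^n)$ is. So in this section we may assume that the given periodic point is a fixed point.

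\subsection{Hankel determinants}
For a power series $\omega(x)=\sum c_kx^k$, write
$$D_m(\omega)=\det\,(c_{k+l+1})_{0\leqslant k,l<m}.$$

\begin{proposition}\label{hankel}
Let $m\geqslant12g$ and let $\alpha\in\NN^d$ be nonzero. Let $\chi$ be an elliptic fixed point of $f$, non-resonant to order $K=2(m+|\alpha|)^2+5$. If $D_m(\omega_j(x\alpha))\neq0$ for some $j$, then $\rho_r(f)$ has infinite order for all large enough $r$.
\end{proposition}

\begin{proof}
Suppose that $\rho_r(f)$ has finite order for arbitrarily large $r$, and consider only such levels. Put $\Omega(x)=\Omega_j(x\alpha,\hbar)$, a polynomial in $x$ and $\hbar$. Apply Proposition \ref{ladder} with $\beta=n\alpha$ for $0\leqslant n<2m$. Together with Lemma \ref{orders}, it gives rational numbers $\theta_0,\ldots,\theta_{2m-1}$, with denominators at most $r^C$, such that
$$2\pi\theta_n=\Omega(n\hbar)+O(\hbar^{m^2+1}).$$
Let $\Delta$ be the determinant of the $2m\times2m$ matrix whose $n$-th row is
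$$(1,\ n,\ \ldots,\ n^{m-1},\ \theta_n,\ n\theta_n,\ \ldots,\ n^{m-1}\theta_n).$$
Clearing denominators row by row, we see that either $\Delta=0$ or $|\Delta|\geqslant r^{-2mC}$.

To estimate $\Delta$, replace $2\pi\theta_n$ by $\Omega(n\hbar)$. This changes $\Delta$ by $O(\hbar^{m^2+1})$. The new determinant is
$$(2\pi)^{-m}\,\hbar^{-m(m-1)}\det\big(\phi_i(x_n)\big),\qquad x_n=n\hbar,$$
where the $\phi_i$ are the $2m$ polynomials $x^l$ and $x^l\Omega(x)$, $0\leqslant l<m$.

As a polynomial in $x_0,\ldots,x_{2m-1}$ and $\hbar$, the determinant $\det(\phi_i(x_n))$ is divisible by the Vandermonde determinant of the $x_n$. The value of the quotient at the origin is the determinant of the first $2m$ Taylor coefficients of the $\phi_i$, taken at $\hbar=0$. That matrix is block triangular, and its determinant is $\pm D_m(\omega_j(x\alpha))$. At $x_n=n\hbar$, the Vandermonde determinant is a nonzero constant times $\hbar^{m(2m-1)}$. Therefore
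$$\Delta=c\,D_m(\omega_j(x\alpha))\,\hbar^{m^2}+O(\hbar^{m^2+1})$$
for a constant $c\neq0$. For large $r$ we conclude that $0<|\Delta|=O(r^{-m^2})$. This is a contradiction, since $m>2C$.
\end{proof}

\begin{named}{Theorem \ref{alllevels}}
Suppose that $f\in\Mod(\Sigma)$ has a non-resonant elliptic periodic point in $X$, and that one of its frequencies is not a rational function of $I$. Then $\rho_r(f)$ has infinite order for all large enough $r$.
\end{named}

\begin{proof}
Suppose that $\rho_r(f)$ has finite order for infinitely many $r$, and fix $j$. For each $m\geqslant12g$, the determinant $D_m(\omega_j(x\alpha))$ is a polynomial in $\alpha$. By Proposition \ref{hankel} it vanishes at every nonzero $\alpha\in\NN^d$, so it vanishes identically.

By a theorem of Kronecker, a power series over a field is rational if its Hankel determinants $D_m$ vanish for all large $m$. Applying this over $\RR(\alpha_1,\ldots,\alpha_d)$, we find polynomials $P$ and $Q\neq0$ with
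$$Q(x,\alpha)\,\omega_j(x\alpha)=P(x,\alpha).$$
Give $x$ degree $-1$ and each $\alpha_k$ degree $1$, so that $\omega_j(x\alpha)$ has degree $0$. We may replace $Q$ and $P$ by their homogeneous components of some degree in which $Q$ is nonzero. Setting $x=1$ then shows that $\omega_j$ is a rational function. As $j$ was arbitrary, this contradicts the hypothesis.
\end{proof}

\subsection{Sparseness of the exceptional levels}
To dispense with the hypothesis on the frequencies, we compare different levels instead of different rungs of the ladder. We need the following consequence of Baker's theorem \cite[Theorem 3.1]{Baker}.

\begin{lemma}\label{baker}
Let $\mu=e^{2\pi i\xi_0}$ be an algebraic number that is not a root of unity. For every $D$ there is a constant $c$ such that $|Q(\xi_0)|\geqslant T^{-c}$ for all $T\geqslant2$ and all nonzero $Q\in\Z[y]$ of degree at most $D$ and height at most $T$.
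\end{lemma}

\begin{proof}
Let $\eta$ be a root of $Q$. The linear form $\log\mu-2\eta\log(-1)=2\pi i(\xi_0-\eta)$ is nonzero by the Gelfond-Schneider theorem. Baker's theorem bounds it below by a negative power of $T$ that depends only on $\xi_0$ and $D$. Take the product over the roots of $Q$.
\end{proof}

\begin{named}{Theorem \ref{sparse}}
Suppose that $f\in\Mod(\Sigma)$ has a non-resonant elliptic periodic point in $X$. Then there is a constant $\nu$ such that every interval $[R,R^2]$ contains at most $\nu$ levels $r$ for which $\rho_r(f)$ has finite order. In particular, the number of such levels with $r\leqslant R$ is $O(\log\log R)$.
\end{named}

\begin{proof}
Call $r$ \emph{exceptional} if $\rho_r(f)$ has finite order. Consider the formal series
$$\xi(x)=\frac1{2\pi}\,\Omega_1(0,\pi x)\in\RR[[x]].$$
Its constant term $\xi_0$ satisfies $e^{2\pi i\xi_0}=\mu_1$. No eigenvalue of the derivative at $\chi$ equals $1$, so $\chi$ is an isolated fixed point of $f$ on the complex character variety. The variety and the map are defined over $\QQ$. Hence $\chi$ and $\mu_1$ are algebraic, and Lemma \ref{baker} applies to $\xi_0$.

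Put $D=4(C+1)$ and $n=(D+1)^2$. The series $Q(x,\xi(x))$, where $Q$ is a real polynomial of degree at most $D$ in each variable, form a finite dimensional vector space. So there is an integer $\nu\geqslant 1$ such that an element $\sum p_kx^k$ of this space is determined by $p_0,\ldots,p_{\nu-1}$. In particular
\begin{equation}\label{coefficients}
|p_k|\leqslant c_k\,\|p\|,\qquad\text{where }\|p\|=\max_{l<\nu}|p_l|,
\end{equation}
with constants $c_k$ depending only on $\xi$ and $D$. We will show that, for large $R$, the interval $[R,R^2]$ contains fewer than $\nu$ exceptional levels. The theorem follows after enlarging $\nu$.

Let $L\geqslant n^2$ be an integer to be chosen at the end, and let $\xi_L$ be the truncation of $\xi$ modulo $x^L$. Use Proposition \ref{ladder} with $\beta=0$ and $K$ large, and Lemma \ref{orders}. For each exceptional $r\in[R,R^2]$ we get a rational number $\theta_r$, of denominator at most $R^{2C}$, with
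$$\theta_r=\xi_L(1/r)+O(R^{-L}).$$

\emph{Step 1: The points $(1/r,\theta_r)$ lie on an algebraic curve.} Form the matrix with one row $(r^{-i}\theta_r^{\,j})_{0\leqslant i,j\leqslant D}$ for each exceptional $r\in[R,R^2]$. Each row becomes integral after multiplication by a positive integer of size at most $R^{2D(C+1)}$. So a nonzero $n\times n$ minor has absolute value at least $R^{-2nD(C+1)}$.

On the other hand, replacing $\theta_r$ by $\xi_L(1/r)$ changes such a minor by $O(R^{-L})$. It turns the minor into a polynomial in $n$ of the numbers $1/r$ that is divisible by their Vandermonde determinant. So every $n\times n$ minor is $O(R^{-n(n-1)/2})$. Since $n-1=D(D+2)>4D(C+1)$, all these minors vanish when $R$ is large.

By Cramer's rule there is therefore a nonzero $P\in\Z[x,y]$, of degree at most $D$ in each variable and of height at most $R^B$, with $P(1/r,\theta_r)=0$ for all exceptional $r\in[R,R^2]$. Here $B$ depends only on $g$. After dividing by a power of $x$, we may assume that $P(0,y)$ is not the zero polynomial.

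\emph{Step 2: The curve contains few such points.} Suppose that there are $\nu$ exceptional levels in $[R,R^2]$, and let $x_1,\ldots,x_\nu$ be their reciprocals. Write $P(x,\xi(x))=\sum p_kx^k$, take $L\geqslant\nu$, and put $p(x)=\sum_{k<L}p_kx^k$. Then $p(x_l)=O(R^{B-L})$ for each $l$.

Let $\bar p$ be the remainder of $p$ on division by $\prod_l(x-x_l)$. The $x_l$ differ from each other by at least $R^{-4}$. So, by Lagrange interpolation, the coefficients of $\bar p$ are $O(R^{B-L+4\nu})$. But $x_l\leqslant1/R$, so by \eqref{coefficients} the $k$-th coefficient of $\bar p$ is also $p_k+O(\|p\|/R)$, for $k<\nu$. It follows that $\|p\|=O(R^{B-L+4\nu})$, and in particular
$$|P(0,\xi_0)|=|p_0|=O(R^{B-L+4\nu}).$$
Lemma \ref{baker} gives $|P(0,\xi_0)|\geqslant R^{-cB}$. The constants $B$, $c$ and $\nu$ do not depend on $L$. Choosing $L>B+cB+4\nu$, we reach a contradiction for large $R$.
\end{proof}

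\section{Icosahedral characters and infinite families}\label{sec:examples}

In this section $g\geqslant3$. Let $u_1,u_1',\ldots,u_g,u_g'$ be standard generators of $\pi_1(\Sigma)$, one pair for each handle. Define $\chi$ by sending $u_1$ and $u_2$ to a pair of generators of the binary icosahedral subgroup of $SU(2)$, and all the other generators to $1$. Then $\chi$ is irreducible and has a finite orbit. Let $\Gamma\subset\Mod(\Sigma)$ be its stabilizer, which has finite index, and let $T=H^1(\Sigma,\Ad\,\chi)$.

Throughout the section we fix a finite index subgroup $\Gamma'\subset\Gamma$ and $k\geqslant1$, and we put $\Lambda=\Gamma'\cap J_k$. This is a normal subgroup of $\Gamma'$. We will show that the jet of a mapping class at $\chi$ can be adjusted by elements of $\Lambda$ until Proposition \ref{hankel} applies.

\subsection{The derivative}
The adjoint representation of the icosahedral group is orthogonal, absolutely irreducible, and defined over $\QQ(\sqrt5)$. The homomorphism $\chi$ factors through a free quotient of $\pi_1(\Sigma)$ of rank $g$ and kills one of its free generators. In this situation, the main theorem of Grunewald, Larsen, Lubotzky and Malestein \cite{GLLM} says that a finite index subgroup of $\Gamma$ acts on $T$ through an arithmetic subgroup of $Sp_{2d}(\QQ(\sqrt5))$. Such a subgroup is an irreducible lattice in $Sp_{2d}(\RR)\times Sp_{2d}(\RR)$, so it projects densely to each factor. Hence $\Gamma'$ has dense image in $Sp(T)$.

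\begin{lemma}\label{dense}
The image of $\Lambda$ in $Sp(T)$ is dense.
\end{lemma}

\begin{proof}
The curve $u_1$ and a band sum of $u_1'$ with $u_2$ meet once. Their regular neighborhood is bounded by a separating curve $\gamma$, whose holonomy is the commutator of a pair of generators of the binary icosahedral group. This holonomy is not central. So $\chi$ is non-abelian on both sides of $\gamma$, and the infinitesimal bending of $\chi$ along $\gamma$ is a nonzero vector of $T$. A suitable power of the Dehn twist along $\gamma$ lies in $\Gamma'\cap J_1$ and acts on $T$ as a non-trivial transvection in the direction of this vector.

The closure of the image of $\Gamma'\cap J_1$ is therefore a non-central normal subgroup of $Sp(T)$, so it is all of $Sp(T)$. As $Sp(T)$ is perfect, the $k$-th term of the lower central series of $\Gamma'\cap J_1$ also has dense image. That term is contained in $\Lambda$.
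\end{proof}

\subsection{Higher jets}
Let $P_l$ be the space of homogeneous polynomials of degree $l$ on $T$. It is an irreducible representation of $Sp(T)$. For $l\geqslant3$, let $\Gamma_l$ consist of the elements of $\Gamma$ whose Taylor series at $\chi$ differs from the identity only by terms of degree at least $l-1$. The term of degree $l-1$ is the Hamiltonian vector field of an element of $P_l$, which we call the \emph{leading Hamiltonian}. This defines a $\Gamma$-equivariant homomorphism $\Gamma_l\to P_l$. The commutator of elements of $\Gamma_l$ and $\Gamma_{l'}$ lies in $\Gamma_{l+l'-2}$, and its leading Hamiltonian is, up to sign, the Poisson bracket of theirs.

\begin{lemma}\label{jets}
For every even $l\geqslant4$, the leading Hamiltonians of the elements of $\Lambda\cap\Gamma_l$ span $P_l$.
\end{lemma}

\begin{proof}
The span is invariant under $\Gamma'$, hence under $Sp(T)$. So it suffices to show that it is nonzero. The Poisson bracket $P_4\times P_l\to P_{l+2}$ is nonzero, so by induction it is enough to treat $l=4$.

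Let $t$ be the Dehn twist along the boundary of the last handle. The character $\chi$ is trivial on this handle and irreducible on its complement. So near $\chi$ the holonomies of $u_g$ and $u_g'$ can be written as $\exp(x)$ and $\exp(y)$, where $x,y\in\mathfrak{su}(2)$ are part of a system of local coordinates on $X$. The twist conjugates these two holonomies by their commutator and leaves the other generators unchanged. Thus it changes $x$ by $\pm[[x,y],x]$ plus higher order terms, and similarly for $y$. Hence $t\in\Gamma_4$, with a nonzero leading Hamiltonian $Q$.

Choose $n\geqslant1$ with $t^n\in\Gamma'$. By Lemma \ref{dense} there is $h\in\Lambda$ with $h\cdot Q\neq Q$. The commutator $[h,t^n]$ lies in $\Lambda\cap\Gamma_4$, and its leading Hamiltonian is $n(h\cdot Q-Q)\neq0$.
\end{proof}

\subsection{Cosets satisfying the conjecture}
We can now prove the last of the results stated in the Introduction.

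\begin{proof}[Proof of Theorem \ref{families}]
Put $m=12g$, $K=2(m+1)^2+5$ and $N=\Gamma_{4m+2}$. This is a normal subgroup of $\Gamma$, and $N\cap\Lambda$ is infinite by Lemma \ref{jets}.

The elements of $Sp(T)$ that are elliptic and non-resonant to order $K$ form a non-empty open set. By Lemma \ref{dense}, after multiplying $f$ by an element of $\Lambda$, we may assume that its derivative lies in this set. Write
$$\omega_1(x,0,\ldots,0)=c_0+c_1x+c_2x^2+\cdots.$$
Let $1\leqslant j\leqslant2m-1$, and multiply $f$ by an element of $\Lambda\cap\Gamma_{2j+2}$ with leading Hamiltonian $Q$. This does not change the derivative, nor $c_0,\ldots,c_{j-1}$. It adds to $c_j$ a fixed nonzero multiple of the coefficient of $|z_1|^{2j+2}$ in $Q$. By Lemma \ref{jets}, we can therefore give $c_j$ infinitely many values while keeping the earlier coefficients fixed.

It follows that the tuples $(c_1,\ldots,c_{2m-1})$ obtained from elements of $f\Lambda$ with this derivative are Zariski dense in $\RR^{2m-1}$. So there is such an element $f'$ for which $D_m(\omega_1(x,0,\ldots,0))\neq0$. The derivative and the coefficients $c_1,\ldots,c_{2m-1}$ depend only on the jet of order $4m-1$ at $\chi$. Hence they are the same for all $h\in f'N$. Proposition \ref{hankel}, with $\alpha=e_1$, now gives (1).

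For (2), note that $N\cap\Lambda$ is infinite and is normalized by the finite index subgroup $\Gamma'$. It is therefore neither reducible nor virtually cyclic, and by Ivanov's classification of subgroups \cite{Ivanov} it contains two independent pseudo-Anosov classes. Among these and their conjugates, we can choose a pseudo-Anosov $h\in N\cap\Lambda$ whose attracting foliation is not sent by $f'$ to its repelling foliation. For large $n$ the class $f'h^n$ is then pseudo-Anosov, and its translation length on the curve graph tends to infinity with $n$. So these classes, which lie in $f'N\cap f\Lambda$, fall into infinitely many conjugacy classes.
\end{proof}

\begin{remark}
Let $\Sigma'$ be a surface with boundary that gives $\Sigma$ when its boundary components are capped by disks. With all boundary colors equal to $0$, the quantum representation of $\Mod(\Sigma')$ factors through $\rho_r$. So every mapping class of $\Sigma'$ whose image in $\Mod(\Sigma)$ satisfies the hypotheses of Theorem \ref{alllevels} or Proposition \ref{hankel} satisfies the AMU conjecture in the form stated in \cite{DK}.
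\end{remark}

The gap between Theorems \ref{sparse} and \ref{alllevels} is a question in classical dynamics. A rational Birkhoff normal form is what one finds for some integrable maps, and it should not occur for a pseudo-Anosov class. We have not been able to rule it out.

\begin{conjecture}
Let $f\in\Mod(\Sigma)$ be pseudo-Anosov. At every non-resonant elliptic periodic point of $f$ in $X$, at least one frequency is not a rational function.
\end{conjecture}

\end{document}
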